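\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\LIM}{LIM}

\begin{document}

\title[Hausdorff measure of badly approximable matrices]{Asymptotics of the Hausdorff measure for badly approximable vectors and matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
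Let $J_\kappa$ be the set of $m\times n$ matrices $A$ with entries in $[0,1]$ such that $\|Aq+p\|^m\|q\|^n\ge\kappa$ for all integer vectors $p$ and $q\ne0$, and let $h_\kappa$ be its Hausdorff dimension. In the first part we prove, for all $m,n$, all norms and all small $\kappa$, that the $h_\kappa$-dimensional Hausdorff measure of $J_\kappa$ is positive and finite, and that $h_\kappa$ is also its box dimension.

In the second part we study the value $H_\kappa$ of this measure, divided by the $mn$-dimensional measure of the unit cube. We prove that
\[
\lim_{\kappa\to0}\frac{1-H_\kappa}{(mn-h_\kappa)\ln(1/\kappa)}=\frac1n .
\]
This is the counterpart, in every dimension, of the theorem of Tryniecki, Urba\'nski and Zdunik on continued fractions with bounded entries. In place of a transfer operator, the proof uses a regularity estimate for the survival probability of a diagonal flow on the space of lattices, which is uniform in time.
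\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $m,n\ge1$, put $d=m+n$ and $D=mn$, and fix arbitrary norms on $\R^m$ and $\R^n$. We identify the space $\M$ of real $m\times n$ matrices with $\R^D$ and write $I=[0,1]^D$. For $\kappa>0$ let
\[
J_\kappa:=\{A\in I:\ \|Aq+p\|^m\|q\|^n\ge\kappa\ \text{ for all }p\in\Z^m,\ q\in\Z^n\setminus\{0\}\}.
\]
The union of these compact sets is the set of badly approximable matrices in $I$. It has Lebesgue measure zero and, by a theorem of Schmidt \cite{Sch}, full Hausdorff dimension. The case $n=1$ is simultaneous approximation of vectors. Denote by $h_\kappa$ the Hausdorff dimension of $J_\kappa$.

For $m=n=1$ one usually works with the closely related set $E_N$ of numbers whose continued fraction entries are at most $N$, where $N\approx1/\kappa$. It is the limit set of a finite conformal iterated function system, so its Hausdorff measure $H(E_N)$ in its own dimension is positive and finite \cite{MU}. Hensley \cite{Hen} proved that $1-\dim_HE_N\sim6/(\pi^2N)$. Urba\'nski and Zdunik \cite{UZ} showed that $H(E_N)\to1$, and Tryniecki, Urba\'nski and Zdunik \cite{TUZ} found the rate:
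\begin{equation}\label{e:tuz}
1-H(E_N)\sim(1-\dim_HE_N)\ln N\sim\frac6{\pi^2}\,\frac{\ln N}N .
\end{equation}

In higher dimensions the known results concern the dimension. After estimates of Weil \cite{Weil} and of Broderick and Kleinbock \cite{BK}, Simmons \cite{Sim} extended Hensley's theorem to all $m,n$. Allowing finitely many exceptional pairs $(p,q)$, he proved that the codimension is asymptotic to $\theta\kappa$, where
\[
\theta:=\frac{VV'}{2\zeta(d)}\cdot\frac{mn}{d}
\]
and $V,V'$ are the volumes of the two unit balls. He also obtained zero--infinity laws for Hausdorff measures, but these leave the critical case open. To our knowledge, for $d\ge3$ it was not known whether $J_\kappa$ has positive measure, or finite measure, in dimension $h_\kappa$.

In this paper we answer both questions for small $\kappa$, and we find the analogue of \eqref{e:tuz}. Fix any norm on $\M$, and let $H_s$ be the corresponding Hausdorff measure, defined by sums of $s$-th powers of diameters.

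\begin{theoremA}
There is $\kappa_0>0$ such that for all $0<\kappa<\kappa_0$
\[
0<H_{h_\kappa}(J_\kappa)<\infty .
\]
Moreover, the number of dyadic cubes of side $2^{-k}$ meeting $J_\kappa$ is comparable to $2^{kh_\kappa}$, uniformly in $k\ge0$ and $\kappa$. In particular, the Hausdorff and box dimensions of $J_\kappa$ coincide.
\end{theoremA}

\begin{theoremB}
Put $H_\kappa:=H_{h_\kappa}(J_\kappa)/H_D(I)$. As $\kappa\to0$,
\[
H_\kappa=1-\frac\theta n\,\kappa\ln\frac1\kappa+O\Big(\kappa\ln\ln\frac1\kappa\Big),
\qquad\text{and}\qquad
\frac{1-H_\kappa}{(D-h_\kappa)\ln(1/\kappa)}\longrightarrow\frac1n .
\]
\end{theoremB}

For $m=n=1$ and the absolute value we have $\theta=6/\pi^2$, in agreement with \eqref{e:tuz}. The factor $1/n$ is new in higher dimensions, and it distinguishes vectors from linear forms. The first part of Theorem A also has a version for bounded orbits in the space of lattices (Corollary~\ref{c:X}).

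By Dani's correspondence \cite{Dani}, $J_\kappa$ consists of the points of an unstable leaf whose orbits under a diagonal flow avoid a neighbourhood of the cusp. For $d\ge3$ this flow is only partially hyperbolic. Its centralizer contains $\mathrm{SL}_m(\R)\times\mathrm{SL}_n(\R)$, and a small displacement in that group changes the set of surviving points at all later times. So we have no bounded distortion and no Markov coding. Exponential mixing gives errors which are additive, whereas we need errors which are small relative to the exponentially small probability of survival.

In Part 1 we obtain such relative estimates by induction on time. Survival is a condition on the future, so it is insensitive to displacements in the stable direction. Averaging a function with this property along unstable leaves makes it regular in \emph{all} directions. The proof of this smoothing effect follows the method of Christ, Nagel, Stein and Wainger for Radon transforms \cite{CNSW}. The use of a time proportional to the logarithm of the scale is in the spirit of Dolgopyat \cite{Dol}. The outcome is a family of conformal measures.

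In Part 2 we compute the maximal density of these measures, as is done in dimension one in \cite{Ols,UZ,TUZ}. The maximum is nearly attained at lattices with $m$ independent vectors of length about $\kappa^{1/d}$. Such a lattice produces no holes over a range of scales of ratio about $\kappa^{-1/n}$, and this raises the density by the factor $\kappa^{-(D-h_\kappa)/n}$. We do not use the results of \cite{Sim} or \cite{TUZ}.

\section{Preliminaries}

\subsection{The space of lattices. Notation}

Throughout, $\kappa$ is sufficiently small, and
\[
r:=\kappa^{1/d},\qquad L:=\lceil C_1\log_2(1/\kappa)\rceil,
\]
where $C_1\ge 2d+8$ is a large constant. The constants $c,C,C_1$ and those implied by $\ll$, $\asymp$ and $O(\cdot)$ depend only on $m,n$ and the norms, unless stated otherwise. Lebesgue measure is denoted by $|\cdot|$.

We give $\R^d=\R^m\times\R^n$ the norm $\|(v,w)\|=\max(\|v\|,\|w\|)$. Let $G=\mathrm{SL}_d(\R)$, and let $X$ be the space of unimodular lattices, with its invariant probability measure $\mu$. The successive minima of $x\in X$ are $\lambda_1(x)\le\dots\le\lambda_d(x)$. Recall from \cite{Cas} that $\lambda_1\cdots\lambda_d\asymp1$, and that $x$ has $O(\prod_i(1+W/\lambda_i))$ vectors of length at most $W$. Put
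\[
a_t=\begin{pmatrix}2^{tn/d}&0\\0&2^{-tm/d}\end{pmatrix},\qquad
u_A=\begin{pmatrix}1&A\\0&1\end{pmatrix},\qquad
\bar u_B=\begin{pmatrix}1&0\\B&1\end{pmatrix},
\]
with diagonal blocks of sizes $m$ and $n$. Then $a_tu_Aa_{-t}=u_{2^tA}$ and $a_t\bar u_Ba_{-t}=\bar u_{2^{-t}B}$. Interchanging $m$ and $n$ turns a statement about $(a_t,u_A)$ into its \emph{mirror version} about $(a_{-t},\bar u_B)$.

Fix a right-invariant Riemannian metric on $G$, and let $G_\eta$ be the open $\eta$-ball about the identity. The open $\eta$-ball about $x$ in $X$ is $G_\eta x$. Let $P$ be the group of block lower triangular matrices in $G$. If $p\in P\cap G_\eta$ and $\eta\le1$, then $a_tpa_{-t}\in G_{C\eta}$ for all $t\ge0$. For $A$ in a fixed bounded set and $g\in G_\eta$ with $\eta$ small, we can write
\begin{equation}\label{e:dec}
u_Ag=p\,u_{A'},\qquad p\in P,
\end{equation}
where $p-1$ and $A'-A$ are $O(\eta)$ in the $C^1$ norm as functions of $A$.

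We write $\|\cdot\|_\Lip$ for the supremum norm plus the Lipschitz constant, and $\osc_\eta W(x):=\sup_{G_\eta x}W-\inf_{G_\eta x}W$. For every bounded $W\ge0$ on $X$ and $\eta\le1$ there are functions $W^\pm$ with
\begin{equation}\label{e:env}
0\le W^-\le W\le W^+\le\sup W,\quad W^+-W^-\le\osc_\eta W,\quad\|W^\pm\|_\Lip\ll\eta^{-1}\sup W.
\end{equation}
Indeed, take $W^+(x)=\sup_y(W(y)-\eta^{-1}\dist(x,y)\sup W)$, and define $W^-$ symmetrically.

\subsection{Density and covering theorems for Hausdorff measures}

Let $\omega$ be the Lebesgue measure of a ball of diameter $1$ in $\M$. The isodiametric inequality says that $|F|\le\omega\diam^DF$, and it gives $H_D(I)=1/\omega$. We also use two standard facts.

\begin{fact}[{\cite[Theorem 6.2]{Mat}}]\label{f:dens}
Let $Y\subset J\subset\M$ be Borel sets with $H_h(J)<\infty$, where $h\le D$. For $H_h$-a.e.\ $A\in Y$,
\[
\limsup_{\rho\to0}\frac{H_h(J\cap B(A,\rho))}{\rho^h}\ge c,\qquad
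\lim_{\rho\to0}\frac{H_h((J\setminus Y)\cap B(A,\rho))}{\rho^h}=0 .
\]
\end{fact}

\begin{fact}[{\cite[2.8.6]{Fed}}]\label{f:vit}
Suppose every point of a set $E\subset\M$ lies in arbitrarily small members of a family of closed balls. Then for every $\delta>0$ the family contains disjoint balls $F_i$ of diameter less than $\delta$ such that $E\subset\bigcup_{i\le N}F_i\cup\bigcup_{i>N}5F_i$ for all $N$.
\end{fact}

\subsection{Mean values and equidistribution}

For $j\ge0$ let
\[
\Omega_j(\rho):=\{\xi\in\R^d:\ \|a_t\xi\|<\rho\text{ for some }t\in[0,j]\}.
\]
Then $|\Omega_j(\rho)|=\rho^d|\Omega_j(1)|\ll(j+1)\rho^d$. If $\|w\|\ge\rho$, then
\begin{equation}\label{e:Om}
(v,w)\in\Omega_j(\rho)\iff\|w\|<2^{jm/d}\rho\ \text{ and }\ \|v\|^m\|w\|^n<\rho^d .
\end{equation}
Let $\NN_j^\rho(x)$ be the number of pairs $\pm\xi$ of primitive vectors of $x$ in $\Omega_j(\rho)$. By Siegel's formula \cite{Sie}, the mean number of nonzero lattice vectors in a Borel set is its volume. In particular, $\mu\{\lambda_1<\rho\}\ll\rho^d$.

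We shall also use the following bound: \emph{on a fixed compact subset of $G$, the map $g\mapsto gx$ is at most $O(\lambda_1(x)^{-d^3})$-to-one.} Indeed, $g$ is determined by the images of $d$ independent vectors of $x$ of length $O(\lambda_1(x)^{1-d})$. The lattice $gx$ has $O(\lambda_1(x)^{-d^2})$ vectors of such length.

\begin{lemma}\label{l:pairs}
For $x\in X$ and $\NN=\NN_j^\rho$,
\[
\int_I\NN(u_Ax)\,dA\ll\frac{(j+1)\rho^d}{\lambda_1(x)^{d^3}},\qquad
\int_I\big(\NN(\NN-1)\big)(u_Ax)\,dA\ll\frac{(j+1)^2\rho^{2d}}{\lambda_1(x)^{d^3}} .
\]
\end{lemma}

\begin{proof}
For $p\in P$ close to the identity, $\NN_j^\rho(y)\le\NN_j^{2\rho}(py)$. Integrate over such $p$ and use the multiplicity bound. This reduces both inequalities to their analogues for $\mu$, without the denominators. The first analogue follows from Siegel's formula.

For the second, cover $\Omega_j(2\rho)$ by the $j+1$ symmetric convex sets $a_{-i}\{\|\xi\|<4\rho\}$. It suffices to show, for symmetric convex $\Omega,\Omega'$, that the mean number of linearly independent pairs $(\xi,\xi')\in\Omega\times\Omega'$ with $\xi$ primitive is at most $|\Omega||\Omega'|$. For $d\ge3$ the mean number of all independent pairs equals $|\Omega||\Omega'|$, by Rogers' formula \cite{Rog}. For $d=2$, unfolding over the stabilizer of $\xi$ shows that the mean is
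\[
\frac1{\zeta(2)}\int_\Omega\sum_{k\in\Z\setminus\{0\}}\frac{\operatorname{length}(\Omega'\cap\{\det(\xi,\cdot)=k\})}{\|\xi\|_2}\,d\xi .
\]
The summand is nonincreasing in $|k|$, so the sum is at most the corresponding integral over $k\in\R$, which is $|\Omega'|$.
\end{proof}

The next lemma is a form of the effective equidistribution theorem of Kleinbock and Margulis \cite{KM}. We repeat their argument to record the dependence on $x$ and $\Psi$.

\begin{lemma}\label{l:eq}
There are $c_0,C_0>0$ with the following property. If $\Psi$ is a Lipschitz function on $\M\times X$ which vanishes for $A\notin Q:=[-3,3]^D$, then for all $x\in X$ and $t\ge0$
\[
\int\Psi(A,a_tu_Ax)\,dA=\iint\Psi\,dA\,d\mu+O\big(\lambda_1(x)^{-C_0}2^{-c_0t}\|\Psi\|_\Lip\big).
\]
\end{lemma}

\begin{proof}
By \cite[Theorem 2.1]{KM}, $|\int\varphi_1\cdot\varphi_2\circ a_t-\int\varphi_1\int\varphi_2|$ is at most $C2^{-ct}$ times the product of two Sobolev norms of fixed order. After mollifying, the same holds for Lipschitz norms, with a smaller $c$.

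First let $\Psi(A,y)=\phi(A)\varphi_2(y)$, with both factors of Lipschitz norm at most $1$ and $\phi$ supported in $2Q$. Replace $u_Ax$ by $pu_Ax$ and average $p$ against a smooth probability density on $P\cap G_\eta$. This changes the integral by $O(\eta)$ and turns it into $\int\varphi_1\cdot\varphi_2\circ a_t\,d\mu$. Here $\int\varphi_1=\int\phi$, and $\|\varphi_1\|_\Lip\ll\eta^{-C}\lambda_1(x)^{-d^3}$ by the multiplicity bound. Taking for $\eta$ a small power of $2^{-t}$ proves the lemma for products.

A general $\Psi$ with $\|\Psi\|_\Lip\le1$ is within $O(\eta)$ of a sum of $O(\eta^{-D})$ products of norm $O(\eta^{-1})$, by a partition of unity in $A$. Again take for $\eta$ a small power of $2^{-t}$.
\end{proof}

The function $\ln\lambda_1$ is Lipschitz. So, for $C_1$ large enough, Lemma~\ref{l:eq} gives
\begin{equation}\label{e:cusp}
|\{A\in I:\lambda_1(a_tu_Ax)<\rho\}|\ll\rho^d+\kappa^2\qquad\text{if }\lambda_1(x)\ge\kappa^4,\ t\ge L/2 .
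\end{equation}

\subsection{Survival functions}

For an integer $k\ge0$, let $f_k$ be the indicator function of the set of $x\in X$ with $\lambda_1(a_tx)\ge r$ for all $t\in[0,k]$. For $k<0$ put $f_k=1$. Then
\begin{equation}\label{e:split}
f_k=f_{\min(j,k)}\cdot f_{k-j}\circ a_j\qquad(j\ge0,\ k\in\Z).
\end{equation}
By \eqref{e:Om}, $J_\kappa$ is the set of $A\in I$ such that $f_k(u_A\Z^d)=1$ for all $k$. Define
\[
Z_k(x,F):=\int_Ff_k(u_Ax)\,dA,\qquad Z_k(x):=Z_k(x,I),\qquad z_k:=\int f_k\,d\mu=\int Z_k\,d\mu .
\]
A \emph{cube of level $j$} is a closed dyadic cube $\Delta=A_\Delta+2^{-j}I$. For $x\in X$ and $F\subset\M$ put
\[
x_\Delta:=a_ju_{A_\Delta}x,\qquad F_\Delta:=2^j\big((F\cap\Delta)-A_\Delta\big).
\]
Since $a_ju_{A_\Delta+2^{-j}A}x=u_Ax_\Delta$, formula \eqref{e:split} gives, for $i,j\ge0$ and any cube $\Delta$ of side $2^{-j-i}$, dyadic or not,
\begin{equation}\label{e:loc}
\frac1{|\Delta|}\int_\Delta f_l(a_ju_Ax)\,dA\le\sup_XZ_{l-i}.
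\end{equation}
Let $N_k$ be the supremum, over $x\in X$, of the total measure of the cubes of level $k$ in $I$ on which $f_k(u_Ax)$ is not identically zero. By \eqref{e:split},
\[
z_k\le N_k\le1,\qquad N_{k+l}\le N_kN_l\qquad(k,l\ge0).
\]

\begin{lemma}\label{l:bd}
Let $x\in X$ and $i,j\ge0$. In any cube of level $j$, the subcubes of level $j+i$ on which $f_j(u_Ax)$ is not constant occupy a proportion $O(2^{-i})$.
\end{lemma}

\begin{proof}
Use the operator norm on $\M$. Let $\xi=(v,w)\in x$ and $t\le j$, and consider the set $\{A:\|a_tu_A\xi\|<r\}$. If $w=0$, it is empty or all of $\M$. If $w\ne0$, it is empty unless $\|w\|<2^{tm/d}r$. In that case it is the open neighbourhood of the affine subspace $\{A:v+Aw=0\}$ of radius $2^{-tn/d}r/\|w\|>2^{-j}$.

Thus, after rescaling by $2^j$, the zero set of $f_j(u_Ax)$ is a union of open unit balls. Let $E$ be the set of centres of those which meet the given cube, and let $E(s)$ be the open $s$-neighbourhood of $E$. The subcubes in question lie in $E(1+\delta)\setminus E(1-\delta)$, with $\delta\ll2^{-i}$. Now apply Kneser's inequality \cite{Kne}, $|E(\lambda s)|\le\lambda^D|E(s)|$ for $\lambda\ge1$. It holds in any norm. For finite $E$ it follows because each Voronoi cell, with ties broken by a fixed order, is star-shaped about its centre. The general case follows by exhaustion.
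\end{proof}

\subsection{An auxiliary smoothing result}

Let $\Phi$ be the set of real functions $\phi$ supported in $[-2,2]^D$ with $\|\phi\|_\Lip\le1$. We regard them as functions on $m\times n$ or on $n\times m$ matrices, and put
\[
U_\phi\varphi(x):=\int\phi(A)\varphi(u_Ax)\,dA,\qquad\bar U_\phi\varphi(x):=\int\phi(B)\varphi(\bar u_Bx)\,dB .
\]
The proof below is the argument of \cite{CNSW}, specialized to our group.

\begin{lemma}\label{l:sm}
There is $\sigma\in(0,1)$ such that for all $\phi,\phi'\in\Phi$, $g\in G_\eta$ and $\varphi\in L^2(X)$,
\[
\big\|(U_\phi\bar U_{\phi'}\varphi)\circ g-U_\phi\bar U_{\phi'}\varphi\big\|_2\ll\eta^\sigma\|\varphi\|_2 .
\]
\end{lemma}

\begin{proof}
We may assume that $\eta$ is small. Put $T=U_\phi\bar U_{\phi'}$, $S=TT^*$ and $R\varphi=\varphi\circ g-\varphi$. Since $S$ is a positive operator, Jensen's inequality gives, for a fixed integer $N\ge1$,
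\[
\|RT\|^2=\sup_{\|\varphi\|_2=1}\langle SR^*\varphi,R^*\varphi\rangle\ll\|RS^N\|^{1/N}.
\]
We have $S^N\varphi(x)=\int w(\mathbf t)\varphi(\Pi(\mathbf t)x)\,d\mathbf t$. Here $w$ has bounded Lipschitz norm and is supported in a fixed box, and $\Pi(\mathbf t)$ is a product of $4N$ factors $u_A$ and $\bar u_B$. Hence $\|RS^N\|$ is at most the supremum of
\begin{equation}\label{e:tv}
\Big|\int w(\mathbf t)\big(\varphi(\Pi(\mathbf t)g)-\varphi(\Pi(\mathbf t))\big)\,d\mathbf t\Big|
\end{equation}
over smooth functions $\varphi$ on $G$ with $|\varphi|\le1$.

The matrices $u_A$ and $\bar u_B$ generate $G$. So for some $N$ the image of $\Pi$ has positive Haar measure, and we fix this $N$. By Sard's theorem, the polynomial matrix $\Pi^{-1}d\Pi$ has a minor $\mathcal J$ of order $\dim G$ which is not identically zero. Write $g=e^Y$, with $\|Y\|\ll\eta$. Cramer's rule gives a vector field $\Xi$ with $\Pi^{-1}d\Pi(\Xi)=Y$, such that $\mathcal J\Xi$ is polynomial with coefficients $O(\eta)$.

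Using a Lipschitz cutoff of $|\mathcal J|/\delta$, write $w=w_1+w_2$, where $w_1$ is supported in $\{|\mathcal J|\ge\delta\}$ and $w_2$ in $\{|\mathcal J|\le2\delta\}$. Since $\mathcal J$ is a fixed nonzero polynomial, $\|w_2\|_1\ll\delta^c$. Put $\varphi_s(h)=\varphi(he^{sY})$ for $h\in G$. Then
\[
\frac d{ds}\int w_1\,\varphi_s\circ\Pi=\int w_1\,\Xi(\varphi_s\circ\Pi)=-\int\operatorname{div}(w_1\Xi)\,\varphi_s\circ\Pi=O(\eta\delta^{-2}).
\]
Thus \eqref{e:tv} is $O(\delta^c+\eta\delta^{-2})$. Take $\delta=\eta^{1/3}$.
\end{proof}

\part{The Hausdorff measure is positive and finite}

\section{Regularity of the survival functions}

The following proposition is the core of the paper. All its estimates are relative to $z_k$ and uniform in $k$.

\begin{prop}\label{p:reg}
There are $\alpha,\eta_0>0$, independent of $\kappa$, such that the following hold for all $k\in\Z$.
\begin{enumerate}
\item[(a)] $Z_k(x)\le2z_k$ for every $x\in X$.
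\item[(b)] $\int\osc_\eta(U_\phi f_k)\,d\mu\le\eta^\alpha z_k$ for all $\phi\in\Phi$ and $0<\eta\le\eta_0$.
\item[(c)] $z_k\le z_l\le2^{C\kappa(k-l)}z_k$ for all $l\le k$.
\item[(d)] If $\lambda_1(x)\ge\kappa^4$, $t\ge L/2$ and $F\subset I$ is convex, then
\[
\int_Ff_k(a_tu_Ax)\,dA=z_k\big(|F|+O(\kappa^2)\big).
\]
\end{enumerate}
\end{prop}

\begin{proof}
With $\sigma$ from Lemma~\ref{l:sm}, put
\[
\beta=\frac\sigma{2D+4},\qquad\alpha=\frac\beta{4D+8},\qquad b=\frac{D+2}\alpha .
\]
Fix an integer $M\ge b+1$ with $c_0M\ge C_0+b+1$. We choose $\eta_0$ small after these constants, then $C_1$ large, and then $\kappa$ small. The implied constants in Steps 1--4 do not depend on $\eta_0$, $C_1$, $\kappa$ or $k$.

Fix a Lipschitz probability density $\chi$ supported in $I$, and let $\chi_\rho(A)=\rho^{-D}\chi(A/\rho)$. For $\rho\le1$, the function $\rho^{D+1}\chi_\rho$ is a bounded multiple of an element of $\Phi$.

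We prove (a) and (b) by induction on $k$, and obtain (c) and (d) along the way. For $k<0$ they are trivial. Let $k\ge0$, and assume (a) and (b) for all smaller indices.

\medskip
\noindent\textbf{Step 1.} \emph{Statement} (c) \emph{holds for all indices up to $k$.}

Let $l<k$. If $f_1(y)=0$, then $\lambda_1(a_1y)<2r$. By \eqref{e:split} and the invariance of $\mu$,
\[
z_l-z_{l+1}\le\int(1-f_1)\,f_l\circ a_1\,d\mu\le\int_{\{\lambda_1<2r\}}f_l\,d\mu\le\int_{\{\lambda_1<Cr\}}Z_l\,d\mu\ll\kappa z_l .
\]
The third inequality comes from averaging over $u_A$, $A\in I$, and the last from (a). This proves the claim.

\medskip
\noindent\textbf{Step 2.} \emph{Separating the first $j$ units of time.}

Let $l\le k$ and $\phi\in\Phi$. Let $\rho=2^{-i}$ with $\rho^b\le\eta_0$, and put
\[
j=Mi,\qquad e=f_{\min(j,l)},\qquad W=U_{\chi_\rho}f_{l-j},\qquad z=\rho^{-1/4}z_l .
\]
By Step 1, $z_{l-j-i}\le z$, since $\kappa$ is small. Hence $0\le W\ll z$, by \eqref{e:loc} and (a). By (b) for the index $l-j$,
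\[
\int\osc_{\rho^b}W\,d\mu\ll\rho^{-D-1}\rho^{b\alpha}z=\rho z .
\]
So \eqref{e:env} provides functions $W^-\le W\le W^+$ with
\begin{equation}\label{e:W}
\int(W^+-W^-)\,d\mu\ll\rho z,\qquad0\le W^\pm\ll z,\qquad\|W^\pm\|_\Lip\ll\rho^{-b}z .
\end{equation}

Let $e^*$ be the indicator function of the set of $y$ for which $\min_{0\le t\le\min(j,l)}\lambda_1(a_ty)$ is within $C\rho r$ of $r$; for $l<0$ put $e^*=0$. Siegel's formula, applied to the difference of two dilates of $\Omega_{\min(j,l)}(r)$, gives $\int e^*d\mu\ll j\rho$. If the constant in this definition is large enough, then
\begin{equation}\label{e:e}
|e(u_{2^{-j}E}\,p\,y)-e(y)|\le e^*(y)\qquad\text{for }E\in\rho I,\ p\in P,\ p-1=O(\rho).
\end{equation}
Indeed, the conjugates of $u_{2^{-j}E}\,p$ by $a_t$, $0\le t\le j$, are within $O(\rho)$ of the identity. Put
\[
\mathcal E(x)=\rho+\int_Qe^*(u_Ax)\,dA,\qquad\text{so that}\qquad\int\mathcal E\,d\mu\ll j\rho .
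\]

We claim that for $g\in G_\eta$ with $\eta\le\rho$, and all $x\in X$,
\begin{equation}\label{e:main}
U_\phi f_l(gx)=\int\phi(A)\,e(u_Ax)\,W(p_Aa_ju_Ax)\,dA+O\big(z\mathcal E(x)\big).
\end{equation}
Here $p_A\in G_{C\eta}$ depends on $g$ but not on $x$, is $O(1)$-Lipschitz in $A$, and equals $1$ if $g=1$. To prove this, translate the variable of integration by $2^{-j}E$ and average over $E$. By \eqref{e:split},
\[
U_\phi f_l(gx)=\iint\phi(A+2^{-j}E)\,e(u_{2^{-j}E}u_Agx)\,\chi_\rho(E)f_{l-j}(u_Ea_ju_Agx)\,dE\,dA .
\]
Write $u_Ag=pu_{A'}$ as in \eqref{e:dec}. The first factor is $\phi(A')+O(\rho)$. The second is $e(u_{A'}x)+O(e^*(u_{A'}x))$, by \eqref{e:e}. The integral in $E$ of the remaining factors is $W(a_jpa_{-j}\cdot a_ju_{A'}x)$, which is $O(z)$. Changing the variable to $A'$, with Jacobian $1+O(\rho)$, gives \eqref{e:main}.

\medskip
\noindent\textbf{Step 3.} \emph{Regularity in the mean: for $l\le k$, $\phi\in\Phi$, $\eta\le\eta_0^{1/2}$ and $g\in G_\eta$,}
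\begin{equation}\label{e:L1}
\|(U_\phi f_l)\circ g-U_\phi f_l\|_1\ll\eta^\beta z_l .
\end{equation}

Choose $\rho=2^{-i}$ with $\rho\le\eta^{\sigma/(D+2)}<2\rho$. Then $\rho^b\le\eta^{\sigma/\alpha}\le\eta_0$, so Step 2 applies. Put $\varphi=e\cdot W^+\circ a_j$, so that $0\le\varphi\ll z$. By \eqref{e:W} and the case $g=1$ of \eqref{e:main},
\[
\|U_\phi f_l-U_\phi\varphi\|_1\ll j\rho z .
\]
The function $\varphi$ varies little in the stable direction. For $B\in\operatorname{supp}\chi_\rho$, estimates \eqref{e:W} and \eqref{e:e} give
\[
|\varphi(\bar u_By)-\varphi(y)|\ll ze^*(y)+2^{-j}\rho^{-b}z\ll z(e^*(y)+\rho).
\]
Therefore $\|\varphi-\bar U_{\chi_\rho}\varphi\|_1\ll j\rho z$. By Lemma~\ref{l:sm}, composing $U_\phi\bar U_{\chi_\rho}\varphi$ with $g$ changes it in $L^2(X)$, and so in $L^1(X)$, by
\[
O(\eta^\sigma\rho^{-D-1}z)=O(\rho z).
\]
Hence the left side of \eqref{e:L1} is $\ll j\rho z\ll\rho^{1/2}z_l\le\eta^\beta z_l$.

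\medskip
\noindent\textbf{Step 4.} \emph{Statement} (b) \emph{holds for $k$.}

Let $\eta\le\eta_0$, and choose $\rho=2^{-i}$ with $\rho\le\eta^{\beta/(D+2)}<2\rho$. Then $\rho^b\le\eta_0$ and $\eta\le\rho$. Apply Step 2 with $l=k$, and subtract the formulas \eqref{e:main} for $g\in G_\eta$ and for $1$. This gives
\[
|U_\phi f_k(gx)-U_\phi f_k(x)|\ll z\mathcal E(x)+\int\Psi(A,a_ju_Ax)\,dA,
\]
where
\[
\Psi(A,y)=|\phi(A)|\Big(|W^+(p_Ay)-W^+(y)|+(W^+-W^-)(p_Ay)+(W^+-W^-)(y)\Big).
\]
By \eqref{e:W}, $\Psi\ll z$ and $\|\Psi\|_\Lip\ll\rho^{-b}z$. By \eqref{e:W} and Step 3 for the index $k-j$,
\[
\iint\Psi\,dA\,d\mu\ll\rho z+\sup_{p\in G_{C\eta}}\|W\circ p-W\|_1\ll\rho z+\rho^{-D-1}\eta^\beta z\ll\rho z .
\]
If $\lambda_1(x)\ge\rho$, then Lemma~\ref{l:eq} and the choice of $M$ give
\[
\int\Psi(A,a_ju_Ax)\,dA\ll\rho z+\rho^{-C_0+c_0M-b}z\ll\rho z .
\]
For other $x$ this integral is $O(z)$. These bounds are uniform in $g\in G_\eta$, so
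\[
\osc_\eta(U_\phi f_k)\ll z\mathcal E+z\mathbf 1_{\{\lambda_1<\rho\}} .
\]
The integral of the right side is $\ll j\rho z\ll\rho^{1/2}z_k\le\eta^{2\alpha}z_k$. This gives (b) if $\eta_0$ is small enough.

\medskip
\noindent\textbf{Step 5.} \emph{Statement} (d) \emph{holds for all $l<k$, and} (a) \emph{holds for $k$.}

Let $l<k$ and $W=U_\chi f_l$. Then $0\le W\ll z_l$ and $\int W\,d\mu=z_l$. Apply \eqref{e:env} and (b) with $\eta=\kappa^{2/\alpha}$. We get $W^\pm$ with integrals $z_l(1+O(\kappa^2))$ and Lipschitz norms $O(\kappa^{-2/\alpha}z_l)$.

Since $F$ is convex and $2^{-t}\le\kappa^2$, there are functions $0\le\phi^\pm\le1$ supported in $Q$, with integrals $|F|+O(\kappa^2)$ and Lipschitz norms $O(\kappa^{-2})$, such that $\phi^-(A)\le\mathbf 1_F(A+2^{-t}E)\le\phi^+(A)$ for all $E\in I$. Translating by $2^{-t}E$ and averaging as in Step 2, we see that $\int_Ff_l(a_tu_Ax)\,dA$ lies between the two integrals
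\[
\int\phi^\pm(A)\,W^\pm(a_tu_Ax)\,dA .
\]
By Lemma~\ref{l:eq}, both equal $z_l(|F|+O(\kappa^2))$ if $C_1$ is large enough. This is (d) for $l$.

Finally, if $Z_k(x)>0$, then $\lambda_1(x)\gg r$. By (d) for $l=k-L$ and by Step 1,
\[
Z_k(x)\le\int_If_{k-L}(a_Lu_Ax)\,dA=(1+O(\kappa^2))z_{k-L}\le(1+O(\kappa L))z_k\le2z_k .
\]
This completes the induction.
\end{proof}

\section{The escape rate and conformal measures}

We first show that survival up to time $j$ and survival after time $j+L$ are almost independent.

\begin{lemma}\label{l:dec}
For $x\in X$, convex $F\subset I$, $j\ge0$ and $l\in\Z$,
\[
\int_Ff_j(u_Ax)\,f_l(a_{j+L}u_Ax)\,dA=z_l\big(Z_j(x,F)+O(\kappa^2N_j)\big).
\]
\end{lemma}

\begin{proof}
Put $i=\lceil2\log_2(1/\kappa)\rceil\le L/2$, and divide $I$ into cubes $\Delta$ of level $j+i$. If $f_j(u_Ax)=1$ on $\Delta$, then $\lambda_1(x_\Delta)\ge2^{-i}r\ge\kappa^4$. By Proposition~\ref{p:reg}(d), such a cube contributes $z_l(|F\cap\Delta|+O(\kappa^2|\Delta|))$ to the left side. These cubes have total measure at most $N_j$.

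The cubes on which $f_j(u_Ax)$ is not constant have total measure $O(\kappa^2N_j)$, by Lemma~\ref{l:bd}. Each contributes $O(z_l|\Delta|)$ to either side, by \eqref{e:loc} and Proposition~\ref{p:reg}(a).
\end{proof}

\begin{prop}\label{p:rate}
There is $\eps=\eps(\kappa)$, with $0\le\eps\ll\kappa$, such that $z_k\asymp N_k\asymp2^{-\eps k}$ for all $k\ge0$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:bd}, $N_{k+i}\le\sup Z_k+C2^{-i}N_k$. Fix $i$ with $C2^{-i}\le1/4$. By Proposition~\ref{p:reg}(a) and (c),
\[
\frac{N_{k+i}}{z_{k+i}}\le4+\frac12\,\frac{N_k}{z_k}.
\]
Since $N_k\le1\le2z_k$ for $k<i$, we get $z_k\le N_k\le8z_k$ for all $k\ge0$. By submultiplicativity, $N_k^{1/k}$ tends to a limit $2^{-\eps}$, and $N_k\ge2^{-\eps k}$. By Proposition~\ref{p:reg}(c), $\eps\ll\kappa$.

For the opposite inequality, let $k,l\ge0$ and write
\[
f_{k+L+l}=f_k\cdot f_l\circ a_{k+L}-(f_k-f_{k+L})\cdot f_l\circ a_{k+L}.
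\]
Evaluate at $u_Ax$ and integrate over $A\in I$ and $x\in X$. By Lemma~\ref{l:dec}, the first term gives $z_kz_l(1+O(\kappa^2))$.

For the second term, consider the cubes of level $k+2L$ in $I$ on which $(f_k-f_{k+L})(u_Ax)$ is not identically zero. By Lemma~\ref{l:bd}, their total measure is at most $Z_k(x)-Z_{k+L}(x)+O(2^{-L}N_k)$. On each of them the mean of $f_l(a_{k+L}u_Ax)$ is at most $2z_{l-L}\le3z_l$, by \eqref{e:loc}. So the second term gives
\[
O\big(z_l(z_k-z_{k+L}+2^{-L}z_k)\big)=O(\kappa Lz_kz_l).
\]
Therefore $z_{k+L+l}\ge\frac12z_kz_l$. Iterating, we obtain $2^{-\eps(k+L)}\ge\frac12z_k$.
\end{proof}

From now on $h:=D-\eps$. Let $\LIM$ be a Banach limit, that is, a positive shift-invariant linear functional on bounded sequences which extends the usual limit. For $x\in X$ define a Radon measure $\nu_x$ on $\M$ by
\begin{equation}\label{e:nu}
\nu_x(\phi):=\frac{\LIM_k2^{\eps k}U_\phi f_k(x)}{\LIM_k2^{\eps k}z_k},\qquad\phi\in C_c(\M).
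\end{equation}
The sequences are bounded and the denominator is positive, by Propositions~\ref{p:reg} and~\ref{p:rate}. Under this limit and normalization, a term $z_{k-j}$ becomes $2^{\eps j}$.

\begin{prop}\label{p:nu}
The measure $\nu_x$ is supported on $\{A:f_k(u_Ax)=1\text{ for all }k\}$. It has the following properties.
\begin{enumerate}
\item[(a)] $\nu_x(F)\ll\diam^hF$ if $\diam F\le1$. Boundaries of bounded convex sets are $\nu_x$-null, and \eqref{e:nu} holds for their indicator functions.
\item[(b)] For bounded convex $F$, $A_0\in\M$ and an integer $j\ge0$,
\[
\nu_x(A_0+2^{-j}F)\le2^{-jh}\nu_{a_ju_{A_0}x}(F).
\]
Equality holds if $f_j(u_Ax)=1$ on $A_0+2^{-j}F$.
\item[(c)] For convex $F\subset I$ and $j\ge0$,
\[
\nu_x(F)\le2^{\eps(j+L)}\big(Z_j(x,F)+O(\kappa^2)\big).
\]
In particular, $\nu_x(F)\le|F|+O(\kappa L)$.
\end{enumerate}
\end{prop}

\begin{proof}
The zero sets of the functions $f_k(u_Ax)$ are open and increase with $k$, which gives the statement about the support. By \eqref{e:loc}, the integral of $f_k(u_Ax)$ over a cube of side $2^{-j}$ is at most $2\cdot2^{-jD}z_{k-j}$. This gives the bound in (a). Since $h>D-1$, boundaries of bounded convex sets are null. Approximating indicator functions from above and below by continuous functions gives the rest of (a).

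Part (b) follows from \eqref{e:split} and the shift invariance of $\LIM$. Part (c) follows from Lemma~\ref{l:dec}, because $f_k\le f_j\cdot f_{k-j-L}\circ a_{j+L}$ for $k\ge j$.
\end{proof}

\section{Positivity and finiteness. Conclusion}

Let $\nu$ be the restriction of $\nu_{\Z^d}$ to $I$. It is supported on $J_\kappa$.

\begin{proof}[Proof of Theorem A]
Consider the cubes of level $L$ in $I$ on which $f_L(u_A\Z^d)$ has a zero. At every point $A$ of such a cube, $\NN_L^{Cr}(u_A\Z^d)\ge1$. So these cubes have total measure $O(\kappa L)$, by Lemma~\ref{l:pairs}. By \eqref{e:loc} and Proposition~\ref{p:reg}(a) and (d), for $k\ge L$,
\[
Z_k(\Z^d)\ge z_{k-L}(1-O(\kappa L)).
\]
Hence $\nu(I)\gg1$. By Proposition~\ref{p:nu}(a) and the mass distribution principle,
\begin{equation}\label{e:low}
H_h(J_\kappa\cap E)\gg\nu(E)\qquad\text{for Borel sets }E .
\end{equation}
It also follows that at least $c2^{kh}$ cubes of level $k$ meet $J_\kappa$.

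In the other direction, a cube $\Delta\subset I$ of level $k$ has at most $2^{lD}N_l\ll2^{lh}$ subcubes of level $k+l$ which meet $J_\kappa$. Therefore
\begin{equation}\label{e:up}
H_h(J_\kappa\cap\Delta)\ll2^{-kh}.
\end{equation}
Taking $\Delta=I$, we conclude that $h_\kappa=h$ and that all the assertions of Theorem A hold.
\end{proof}

\begin{cor}\label{c:X}
For small $\kappa$, the set $\mathcal S=\{x\in X:\lambda_1(a_tx)\ge r\text{ for all }t\ge0\}$ has positive and finite Hausdorff measure in dimension $\dim X-(D-h_\kappa)$.
\end{cor}

\begin{proof}
The probability measures $f_k\mu/z_k$, $k\ge0$, are supported in one compact set, and any weak limit point is supported on $\mathcal S$. A small ball of radius $2^{-j}$ about $x$ consists of points $u_Apx$ with $A$ and $p-1$ of size $O(2^{-j})$. By Fubini's theorem and \eqref{e:loc}, its mass in the limit is $O(2^{-j(\dim X-\eps)})$. This gives positivity.

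Let primes refer to the radius $r'=(1-C2^{-j})r$. Every point within $2^{-j}$ of $\mathcal S$ has the form $u_Ey$, with $E=O(2^{-j})$ and $f'_j(y)=1$. By averaging over $u_A$, $A\in I$, and by Siegel's formula, this neighbourhood has measure
\[
\ll N'_j\le8z'_j\le8z_j+O(j2^{-j})\ll2^{-\eps j}.
\]
So, for large $j$, the set $\mathcal S$ is covered by $O(2^{j(\dim X-\eps)})$ balls of radius $O(2^{-j})$.
\end{proof}

\part{Asymptotics of the Hausdorff measure}

\section{Conformal measures away from the cusp}

In this section $2\le R\le L^2$, the lattice $x$ satisfies $\lambda_1(x)\ge1/R$, and $F\subset I$ is convex. We first compute the sum of the measures of the holes in $F$,
\[
\Sigma_j(x,F):=\int_F\NN_j^r(u_Ax)\,dA .
\]

\begin{lemma}\label{l:first}
For $j\ge L$,
\[
-C\kappa\ln R\le\Sigma_j(x,F)-\theta\kappa|F|\Big(j\ln2-\frac1m\ln\frac1\kappa\Big)\le C\kappa R^C .
\]
\end{lemma}

\begin{proof}
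Put $T=2^{jm/d}r$. A vector $\xi=(v,w)$ which contributes has $\|v\|\ll\|w\|+r$, and hence $\|w\|\gg1/R$. By \eqref{e:Om}, $2\Sigma_j(x,F)$ is the sum, over primitive $\xi\in x$ with $c/R\le\|w\|<T$, of
\[
\Gamma_{F,\kappa}(\xi):=|\{A\in F:\|v+Aw\|^m\|w\|^n<\kappa\}| .
\]
This quantity is $O(\kappa\|w\|^{-d})$, and it vanishes unless $\|v\|\ll\|w\|$. So the vectors with $\|w\|<1$ contribute $O(\kappa R^{2d})$. We claim that for $1\le W\le W'\le2W$,
\begin{equation}\label{e:shell}
\sum_{\substack{\xi\in x\text{ primitive}\\W\le\|w\|<W'}}\Gamma_{F,\kappa}(\xi)=\frac{nVV'}{\zeta(d)}\,\kappa|F|\ln\frac{W'}W+O(\kappa R^{2d}W^{-1/2}).
\end{equation}
The left side is always $O(\kappa R^d)$, so we may assume that $R^{d-1}W^{-1/2}$ is small.

By Fubini's theorem, the integral of $\Gamma_{F,\kappa}$ over the shell $W\le\|w\|<W'$ is $nVV'\kappa|F|\ln(W'/W)$. To compare sums with integrals, let $\|w\|\asymp W$ and $\|\xi'-\xi\|\le\delta W$, with $\delta$ small. There are matrices $S=1+O(\delta)$ and $E=O(\delta)$ with $Sw=w'$ and $Ew=v'-v$. Then $v'+Aw'=v+(AS+E)w$. Consequently
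\[
(1-C\delta)\,\Gamma_{F^-,(1-C\delta)\kappa}(\xi)\le\Gamma_{F,\kappa}(\xi')\le(1+C\delta)\,\Gamma_{F^+,(1+C\delta)\kappa}(\xi).
\]
Here $F^\pm$ are the outer and inner $C\delta$-parallel sets of $F$, which have measure $|F|+O(\delta)$.

For an integer $k\ge1$, the lattice $kx$ has a fundamental domain of diameter $O(kR^{d-1})$. If $k\le W^{1/2}$, the sum of $\Gamma_{F,\kappa}$ over all vectors of $kx$ in the shell is therefore
\[
k^{-d}\kappa\Big(nVV'|F|\ln\frac{W'}W+O\Big(\frac{kR^{d-1}}W\Big)\Big).
\]
If $k>W^{1/2}$, this sum is $O(\kappa R^dk^{-d})$, because $kx$ has $O((RW/k)^d)$ nonzero vectors of length $O(W)$. M\"obius inversion gives \eqref{e:shell}.

For the upper bound in the lemma, sum \eqref{e:shell} over consecutive shells from $1$ to $T$. For the lower bound, use only the shells from $R^{4d}$ to $T$, whose errors add up to $O(\kappa)$. Finally,
\[
\frac{nVV'}{2\zeta(d)}\ln T=\theta\Big(j\ln2-\frac1m\ln\frac1\kappa\Big).\qedhere
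\]
\end{proof}

\begin{prop}\label{p:sharp}
We have $\eps=\theta\kappa+O(\kappa^{5/4})$. Moreover, with $\psi:=1+\frac\theta m\kappa\ln\frac1\kappa$,
\[
\psi|F|-C\kappa R^C\le\nu_x(F)\le\psi|F|+C\kappa\ln R .
\]
In particular, $\nu(I)=\psi+O(\kappa)$.
\end{prop}

\begin{proof}
Let $L\le j\le\kappa^{-1/4}$ and $k\ge j+L$. Put $g_1=f_{k-j}\circ a_j$ and $g_2=f_{k-j-L}\circ a_{j+L}$. Then $f_k=f_jg_1$ and $g_1=(f_L\circ a_j)g_2$, so
\[
f_k=g_1-g_2+f_jg_2+(1-f_j)(1-f_L\circ a_j)g_2 .
\]
Evaluate at $u_Ax$ and integrate over $F$. Apply Proposition~\ref{p:reg}(d) to the first two terms, Lemma~\ref{l:dec} to the third, and \eqref{e:loc} to the fourth. Passing to the limit \eqref{e:nu}, we obtain
\begin{equation}\label{e:ie}
\nu_x(F)=2^{\eps j}|F|-2^{\eps(j+L)}\big(|F|-Z_j(x,F)\big)+O(\kappa^2+|E|).
\end{equation}
Here $E$ is the union of the cubes of level $j+L$ in $I$ which contain a common zero of $f_j(u_Ax)$ and $f_L(a_ju_Ax)$.

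If $A\in E$, then $u_Ax$ has primitive vectors $\xi,\xi'$ with $\|a_t\xi\|<Cr$ and $\|a_{t'}\xi'\|<Cr$, for some $0\le t\le j\le t'\le j+L$. If $\xi'=\pm\xi$, then $\|a_j\xi\|<Cr$. By \eqref{e:cusp}, this happens on a set of measure $O(\kappa)$. Otherwise $\NN_{2j}^{Cr}(u_Ax)\ge2$. By Lemma~\ref{l:pairs}, this happens on a set of measure $O(R^Cj^2\kappa^2)=O(\kappa)$. Thus $|E|\ll\kappa$.

Next, $0\le\NN-\mathbf 1_{\{\NN\ge1\}}\le\NN(\NN-1)$. So Lemma~\ref{l:pairs} also gives
\[
|F|-Z_j(x,F)=\Sigma_j(x,F)+O(\kappa).
\]
Since $\eps\ll\kappa$ and $\Sigma_j(x,F)\ll\kappa(j+R^C)$, formula \eqref{e:ie} becomes
\[
\nu_x(F)=(1+\eps j\ln2)|F|-\Sigma_j(x,F)+O(\kappa).
\]
By Lemma~\ref{l:first},
\begin{equation}\label{e:j}
-C\kappa R^C\le\nu_x(F)-\big(\psi+(\eps-\theta\kappa)j\ln2\big)|F|\le C\kappa\ln R .
\end{equation}
Take $x=\Z^d$, $F=I$ and a fixed $R$, and compare $j=L$ with $j=\lfloor\kappa^{-1/4}\rfloor$. This gives $\eps-\theta\kappa=O(\kappa^{5/4})$. The remaining assertions follow from \eqref{e:j} with $j=L$.
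\end{proof}

We abbreviate
\[
\Theta:=1+\frac\theta n\,\kappa\ln\frac1\kappa .
\]
By Proposition~\ref{p:sharp},
\begin{equation}\label{e:Th}
2^{\eps s}=\Theta+O(\kappa\ln L)\qquad\text{whenever}\qquad s\ln2=\frac1n\ln\frac1\kappa+O(\ln L).
\end{equation}

\section{Asymptotics of $1-H_\kappa$: Lower bound}

In this section we find many balls on which $\nu$ has large density. Let $s$ be the largest integer with $2^{-sn/d}\ge L^2r$. It satisfies the condition in \eqref{e:Th}.

\subsection{Extremal lattices}

\begin{lemma}\label{l:ext}
There is $\eta_1>0$, independent of $\kappa$, such that for all $x\in G_{\eta_1}a_{-s}\Z^d$ and all convex $F\subset I$,
\[
\nu_x(F)\ge\psi\Theta|F|-O(\kappa\ln L).
\]
\end{lemma}

\begin{proof}
Let $x=ga_{-s}\Z^d$ and $A\in I$. By \eqref{e:dec},
\[
a_tu_Ax=(a_tpa_{-t})\,a_{t-s}\,u_{2^sA'}\Z^d .
\]
The lattices $u_E\Z^d$, $E\in\M$, form a compact set. Hence
\[
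\lambda_1(a_tu_Ax)\gg2^{-(s-t)n/d}\ge L^2r\qquad(0\le t\le s).
\]
Thus $f_s(u_Ax)=1$ on $I$, and $\lambda_1(x_\Delta)\gg1$ for all cubes $\Delta\subset I$ of level $s$. By Propositions~\ref{p:nu}(b) and~\ref{p:sharp},
\[
\nu_x(F)=2^{\eps s}\sum_\Delta|\Delta|\,\nu_{x_\Delta}(F_\Delta)\ge2^{\eps s}\big(\psi|F|-O(\kappa)\big).
\]
Now use \eqref{e:Th}.
\end{proof}

\begin{lemma}\label{l:reach}
Let $K\subset X$ be compact, and let $\kappa$ be small in terms of $K$. There is an integer $T=L+O_K(1)$ with the following property. For every $x\in K$ there is $A_0\in[\frac14,\frac34]^D$ such that $a_Tu_{A_0}x\in G_{\eta_1}a_{-s}\Z^d$ and $f_T(u_Ax)=1$ on $A_0+2^{-T}I$.
\end{lemma}

\begin{proof}
Fix $\eta_2>0$, small compared with $\eta_1$. For an $n\times m$ matrix $B$ with entries in $[0,1]$, put $y_t=a_{-t}\bar u_Ba_{-s}\Z^d$. Since $a_{-s}\Z^d\subset2^{-sn/d}\Z^d$,
\[
\lambda_1(y_t)\ge L^2r\,\lambda_1(a_{-t}\bar u_B\Z^d).
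\]
By the mirror version of Lemma~\ref{l:pairs}, the last factor is at least $1/L$ for all $t\in[0,L]$, except for a set of $B$ of measure $O(L^{1-d})$. By the mirror version of \eqref{e:cusp}, $\lambda_1(y_L)\ge\rho$ except for a set of measure $O(\rho^d+\kappa^2)$. Take $\rho$ small in terms of $\eta_2$. We can then choose $B\in[0,\eta_2]^D$ such that $\lambda_1(y_t)\ge Lr$ for $0\le t\le L$, and such that $y_L$ lies in a compact set independent of $\kappa$.

By Lemma~\ref{l:eq}, there is an integer $T_0=O_K(1)$ such that, for each $x\in K$, some $A\in[\frac13,\frac23]^D$ satisfies $a_{T_0}u_Ax\in G_{\eta_2}y_L$. Write this point as $u_Epy_L$, where $p\in P$ and both $E$ and $p-1$ are $O(\eta_2)$. Put $A_0=A-2^{-T_0}E$ and $T=T_0+L$. Then
\[
a_{T_0+t}u_{A_0}x=(a_tpa_{-t})\,y_{L-t}\qquad(0\le t\le L).
\]
For $t=L$ this point lies in $G_{\eta_1}a_{-s}\Z^d$. For times in $[0,T_0]$ the orbit stays in a compact set depending only on $K$. So $\lambda_1(a_tu_{A_0}x)\gg Lr$ on $[0,T]$. The same holds with $A_0$ replaced by any point of $A_0+2^{-T}I$.
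\end{proof}

\subsection{Estimates at arbitrarily small scales}

Call a closed ball $F\subset I$ \emph{heavy} if
\[
\nu(F)\ge\psi\omega\,(\Theta-C_2\kappa\ln L)\diam^hF,
\]
where $C_2$ is a large constant. Fix a ball $F_0\subset I$ with $\diam F_0\asymp1$. Then $|F_0|=\omega(1+O(\kappa))\diam^hF_0$. Lemmas~\ref{l:ext} and~\ref{l:reach}, together with the equality in Proposition~\ref{p:nu}(b), give the following statement.

\begin{itemize}
\item[$(*)$] Suppose $\Delta\subset I$ is a cube of level $k$, $f_k(u_A\Z^d)=1$ on $\Delta$, and $(\Z^d)_\Delta\in K$. Then the ball $A_\Delta+2^{-k}(A_0+2^{-T}F_0)\subset\Delta$ is heavy.
\end{itemize}

\begin{lemma}\label{l:ae}
$H_h$-almost every point of $J_\kappa$ lies in arbitrarily small heavy balls.
\end{lemma}

\begin{proof}
Fix $\delta>0$. Let $Y$ be the compact set of points of $J_\kappa$ which are not interior to any heavy ball of diameter less than $\delta$. Suppose that $H_h(Y)>0$. By Fact~\ref{f:dens}, there are cubes $\Delta\subset I$ of arbitrarily large level $k$ with
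\begin{equation}\label{e:Y}
H_h(J_\kappa\cap\Delta)\gg2^{-kh},\qquad H_h((J_\kappa\setminus Y)\cap\Delta)=o(2^{-kh})\quad(k\to\infty).
\end{equation}
The first implied constant does not depend on $\kappa$.

Let $0\le i\le L$, and consider the subcubes $\Delta'\subset\Delta$ of level $k+L+i$. By \eqref{e:up} and \eqref{e:Y}, and since $2^{2\eps L}\le2$, those which meet $J_\kappa$ occupy a proportion at least $c_1$ of $\Delta$. Here $c_1>0$ is independent of $\kappa$ and $i$.

By Lemma~\ref{l:bd}, we can fix $i$, independently of $\kappa$, so that the subcubes on which $f_{k+L}(u_A\Z^d)$ is not constant occupy less than $c_1/3$. Since $\Delta$ meets $J_\kappa$, we have $\lambda_1((\Z^d)_\Delta)\gg r$. So by \eqref{e:cusp} there is a compact set $K$, independent of $\kappa$, such that the subcubes with $(\Z^d)_{\Delta'}\notin K$ occupy less than $c_1/3$.

Hence there is a subcube $\Delta'$ with $(\Z^d)_{\Delta'}\in K$ on which $f_{k+L}(u_A\Z^d)=1$. During the last $i$ units of time, the corresponding orbits are within a bounded distance of $K$. So $f_{k+L+i}(u_A\Z^d)=1$ on $\Delta'$.

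By $(*)$, $\Delta$ contains a heavy ball $F$ of diameter at least $c(\kappa)2^{-k}$. For large $k$ its interior is disjoint from $Y$. By \eqref{e:low},
\[
H_h((J_\kappa\setminus Y)\cap\Delta)\gg\nu(F)\gg c(\kappa)^h2^{-kh}.
\]
This contradicts \eqref{e:Y}. So $H_h(Y)=0$ for every $\delta$.
\end{proof}

\begin{theorem}\label{t:lower}
$1-H_\kappa\ge\frac\theta n\kappa\ln\frac1\kappa-O(\kappa\ln L)$.
\end{theorem}

\begin{proof}
Apply Fact~\ref{f:vit} to the heavy balls and the set of full measure given by Lemma~\ref{l:ae}. The balls $F_i$ are disjoint and heavy, so
\[
\sum_i\diam^hF_i\le\frac{\nu(I)}{\psi\omega(\Theta-C_2\kappa\ln L)} .
\]
Letting $N\to\infty$ and then $\delta\to0$ in Fact~\ref{f:vit}, we see that $H_h(J_\kappa)$ obeys the same bound. It remains to recall that $\nu(I)=\psi+O(\kappa)$ and $H_D(I)=1/\omega$.
\end{proof}

\section{Asymptotics of $1-H_\kappa$: Upper bound}

We now bound the density of every set at every scale. By Proposition~\ref{p:nu}(b), this requires an estimate of $\nu_x$ for all lattices $x$. If $\nu_x(I)>0$, then $\lambda_1(x)\gg r$, and we assume this in Steps 1 and 2. We write $\lambda_i=\lambda_i(x)$ and put
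\[
T:=L^3r^{-m/n}.
\]

\subsection{Step 1: Lattices with $\lambda_d\le T$}

These lattices return quickly to the region where Proposition~\ref{p:sharp} applies.

\begin{lemma}\label{l:case1}
If $\lambda_d\le T$ and $F\subset I$ is convex, then $\nu_x(F)\le\psi\Theta|F|+O(\kappa\ln L)$.
\end{lemma}

\begin{proof}
Let $\tau$ be the least integer with $2^{\tau m/d}\ge T$. It satisfies the condition in \eqref{e:Th}. Call a cube $\Delta\subset I$ of level $\tau$ \emph{bad} if $\lambda_1(x_\Delta)<L^{-2}$. We claim that the bad cubes have total measure $O(1/L)$.

If $A$ lies in a bad cube, there is a nonzero $\xi=(v,w)\in x$ with
\[
\|w\|\ll L^{-2}T,\qquad\|v+Aw\|\ll L^{-2}T^{-n/m}\le L^{-2}r .
\]
Since $\|\xi\|\gg r$, this forces $\|\xi\|\asymp\|w\|\gg r$. For a given $\xi$ with $\|w\|\asymp W$, the set of such $A$ has measure $O(L^{-2m}T^{-n}W^{-m})$. The number of such $\xi$ is
\[
\ll\prod_i(1+W/\lambda_i)\asymp\prod_i(\lambda_i+W).
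\]
If $W\ge\lambda_m$, the second product is $O(W^mT^n)$. If $W<\lambda_m$, the first is $O((W/r)^m)$, which is also $O(W^mT^n)$. Summing over the $O(L)$ dyadic values of $W$ proves the claim.

By Proposition~\ref{p:nu}(b),
\[
\nu_x(F)\le2^{\eps\tau}\sum_\Delta|\Delta|\,\nu_{x_\Delta}(F_\Delta).
\]
For bad cubes, $\nu_{x_\Delta}(F_\Delta)\le|F_\Delta|+O(\kappa L)$, by Proposition~\ref{p:nu}(c). For the others, $\nu_{x_\Delta}(F_\Delta)\le\psi|F_\Delta|+O(\kappa\ln L)$, by Proposition~\ref{p:sharp}. Summing and using \eqref{e:Th} proves the lemma.
\end{proof}

\subsection{Step 2: Lattices with $\lambda_d>T$}

These lattices may return slowly. However, they produce so many holes that the density does not increase.

\begin{lemma}\label{l:case2}
Fix $c_2>0$, and let $\kappa$ be small in terms of $c_2$. If $\lambda_d>T$ and $F\subset I$ is convex with $|F|\ge c_2$, then $\nu_x(F)\le|F|$.
\end{lemma}

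\begin{proof}
Constants in this proof may depend on $c_2$. Since $\lambda_1^m\lambda_{m+1}^n\ll1$, we have
\[
\lambda_{m+1}\ll r^{-m/n},\qquad\lambda_d/\lambda_{m+1}\gg L^3 .
\]
Choose independent vectors $b_1,\dots,b_{m+1}\in x$ with $\|b_i\|=\lambda_i$. Let $E$ be the real span of $b_1,\dots,b_m$, and put $\pi_A(v,w)=v+Aw$.

The polynomial $A\mapsto\det(\pi_A|_E)$, computed in an orthonormal basis of $E$, is not identically zero. Indeed, the kernels of the maps $\pi_A$ form an open set of $n$-planes, so one of them is transverse to $E$. By compactness of the Grassmannian, the norm of this polynomial is bounded above and below uniformly in $E$. The set $F$ contains a ball of radius $\gg1$. Hence it contains a ball $F'$, with centre $A_0$ and radius $c_3\gg1$, such that
\begin{equation}\label{e:tr}
\|\pi_A\xi\|\gg\|\xi\|\qquad(A\in F',\ \xi\in E).
\end{equation}

Put $W=L^{1/n}\lambda_{m+1}$. Some integer multiple $\xi_0$ of $b_{m+1}$ satisfies $W\le\dist(\xi_0,E)\le2W$. Let $\xi_*$ be the point of $\xi_0+E$ with $\pi_{A_0}\xi_*=0$. By \eqref{e:tr}, $\|\xi_*\|\asymp W$, and so its $w$-component also has norm $\asymp W$. For a small constant $c_4$, let $\mathcal V$ be the set of points of $\xi_0+\Z b_1+\dots+\Z b_m$ within $c_4W$ of $\xi_*$. Since $\lambda_m\le L^{-1/n}W$,
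\[
\#\mathcal V\gg\frac{W^m}{\lambda_1\cdots\lambda_m}.
\]

For $\xi=(v,w)\in\mathcal V$ we have $\|w\|\asymp W$. The affine subspace $\{A:\pi_A\xi=0\}$ has codimension $m$ and passes within $c_3/2$ of $A_0$. Since $r/W\ll L^{-1/n}$ is small, the set
\[
F_\xi:=\{A\in F':\|\pi_A\xi\|^m\|w\|^n<\kappa\}
\]
has measure $\gg\kappa W^{-d}$. These sets are pairwise disjoint. Indeed, if $A\in F_\xi\cap F_{\xi'}$ and $\xi\ne\xi'$, then \eqref{e:tr} gives
\[
r\ll\|\xi-\xi'\|\ll\|\pi_A(\xi-\xi')\|\ll r\,(r/W)^{n/m},
\]
which is false for small $\kappa$.

We also have $r\le\|w\|<2^{Lm/d}r$, because $W/r\ll(L/\kappa)^{1/n}$ and $C_1\ge2d$. By \eqref{e:Om}, $f_L(u_Ax)=0$ on every $F_\xi$. Therefore
\[
|F|-Z_L(x,F)\gg\frac\kappa{\lambda_1\cdots\lambda_mW^n}\asymp\frac{\kappa\,\lambda_{m+1}\cdots\lambda_d}{L\lambda_{m+1}^n}\ge\frac{\kappa\lambda_d}{L\lambda_{m+1}}\gg\kappa L^2 .
\]
Now Proposition~\ref{p:nu}(c) gives $\nu_x(F)\le|F|-c\kappa L^2+O(\kappa L)\le|F|$.
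\end{proof}

\subsection{Step 3: Arbitrary sets}

\begin{theorem}\label{t:upper}
$1-H_\kappa\le\frac\theta n\kappa\ln\frac1\kappa+O(\kappa\ln L)$.
\end{theorem}

\begin{proof}
We show that every set $F\subset\M$ of small positive diameter satisfies
\begin{equation}\label{e:all}
\nu(F)\le\psi\omega\big(\Theta+O(\kappa\ln L)\big)\diam^hF .
\end{equation}
We may assume that $F$ is closed and convex. Write $F=A_0+2^{-k}F_1$, with $k\ge0$, $F_1\subset I$ and $\diam F_1\asymp1$. By Proposition~\ref{p:nu}(b), $\nu(F)\le2^{-kh}\nu_x(F_1)$ for some $x\in X$.

If $|F_1|\le\frac12\omega\diam^DF_1$, then $\nu_x(F_1)\le\omega\diam^DF_1$, by Proposition~\ref{p:nu}(c). Otherwise $|F_1|\gg1$. Then Lemmas~\ref{l:case1} and~\ref{l:case2} and the isodiametric inequality give
\[
\nu_x(F_1)\le\psi\omega\big(\Theta+O(\kappa\ln L)\big)\diam^DF_1 .
\]
Since $\diam^DF_1=(1+O(\kappa))\diam^hF_1$, estimate \eqref{e:all} follows in both cases.

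The measure $\nu$ has no atoms, so summing \eqref{e:all} over any sufficiently fine cover of $J_\kappa$ gives
\[
\omega H_h(J_\kappa)\ge\frac{\nu(I)}{\psi(\Theta+O(\kappa\ln L))} .
\]
As $\nu(I)=\psi+O(\kappa)$ and $H_D(I)=1/\omega$, the theorem follows.
\end{proof}

\section{Asymptotics of the Hausdorff measure. Final conclusion}

\begin{proof}[Proof of Theorem B]
Since $\ln L\asymp\ln\ln(1/\kappa)$, Theorems~\ref{t:lower} and~\ref{t:upper} give
\[
1-H_\kappa=\frac\theta n\,\kappa\ln\frac1\kappa+O\Big(\kappa\ln\ln\frac1\kappa\Big).
\]
By the proof of Theorem A and by Proposition~\ref{p:sharp}, $D-h_\kappa=\eps=\theta\kappa+O(\kappa^{5/4})$. Dividing, we obtain
\[
\lim_{\kappa\to0}\frac{1-H_\kappa}{(D-h_\kappa)\ln(1/\kappa)}=\frac1n .\qedhere
\]
\end{proof}

\end{document}
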